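# The edges of the defocusing mKdV rarefaction wave: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Wang and Zhang stated long-time asymptotics for the defocusing mKdV equation at the two edges of a rarefaction wave. Each of their two formulas contains a spurious term, so their theorem is false as printed. We prove it with those terms deleted, in the same regions, with the same error bound, and under weaker decay assumptions. The proof compares the Jost solutions, in the whole spectral plane, with those of an exact self-similar KdV solution. One sup-norm estimate handles both edges.

## 1. Known results and statement

Consider
$$q_t-6q^2q_x+q_{xxx}=0,\qquad q(x,0)=q_0(x)\to\begin{cases}c_l,&x\to-\infty,\\ c_r,&x\to+\infty,\end{cases}\qquad c_l>c_r>0 .$$
Xu and Zhang [2] found the long-time asymptotics away from the lines $x=-6c_l^2t$ and $x=-6c_r^2t$. Between these lines $q\approx\sqrt{-x/6t}$. For the KdV analogue see [5], and [6] for a formal analysis.

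For $c\in\{c_l,c_r\}$ put
$$\tau=(6t)^{1/3},\qquad y=(x+6c^2t)/\tau .$$
The two transition regions are $|y|\le y_0$, with $y_0$ arbitrary. Fan, Wang and Zhang [1] treat them under the following assumption.

**(A)** The functions $q_0-c_l$ on $\mathbb R_-$ and $q_0-c_r$ on $\mathbb R_+$ are integrable with weight $(1+|x|)^8$. Also $q_0\in C^4$, with bounded derivatives of orders $0,\dots,4$.

Let $\xi=x/12t$ and
$$A=\tfrac32\left|3(2c)^{-1/2}(c^2+2\xi)+4(2c)^{3/2}\right|,\qquad s=-6(2c)^{1/2}(c^2+2\xi)\,t^{2/3}A^{-1/3}.$$
Theorem 1.1 of [1] asserts that, for $\frac12<\epsilon<\frac23$,
$$q=c+(At)^{-2/3}\mathcal F(s)+O(t^{1/3-2\epsilon}),\tag{1}$$
where
$$\mathcal F(s)=\begin{cases}s-\Big[\tfrac12s^2\,\mathrm{Ai}'(s)/\mathrm{Ai}(s)\Big],&c=c_l,\\[3pt] s+2v(s)+\Big[2^{4/3}a(s)\,\mathsf q(-2^{1/3}s)\Big],&c=c_r.\end{cases}\tag{2}$$
Here $a'=v+s/2$, and $\mathsf q$ is a Painlevé II function with $\mathsf q(X)\sim\sqrt{-X/2}$ as $X\to-\infty$. The function $v$, called $u$ in [1], solves Painlevé XXXIV:
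$$v''=4v^2+2sv+\frac{v'^2-4b^2}{2v},\qquad v=\begin{cases}b/\sqrt s+O(s^{-2}),&s\to+\infty,\\-s/2+O(s^{-2}),&s\to-\infty.\end{cases}\tag{3}$$
The parameter is $b=-\arg r(c_r)/2\pi$, where $r$ is the reflection coefficient. I know of no other treatment of these regions for this problem. The NLS and Hirota analogues are studied in [3, 4].

Let $Q$ be the Hastings–McLeod solution [11] of $Q''=XQ+2Q^3$, with $Q\sim\mathrm{Ai}$ at $+\infty$. Put $u_0=q_0^2+q_0'$. Let $\sigma=1$ if $-f''+u_0f=c_r^2f$ has a nonzero bounded solution, and $\sigma=-1$ otherwise. Define
$$U(y)=-y\quad(c=c_l),\qquad U(y)=2^{2/3}(Q^2+\sigma Q')(2^{1/3}y)\quad(c=c_r).$$

As in [1], $q$ denotes the global classical solution provided by inverse scattering, and its existence is taken as given. From that framework we use only the normalization of the Jost solutions at large spectral parameter, recalled as (N) in §2.

**Theorem.** *Suppose that $q_0-c_l$ on $\mathbb R_-$, $q_0-c_r$ on $\mathbb R_+$, and $q_0'$ on $\mathbb R$ are integrable with weight $(1+|x|)^3$. Then for $c\in\{c_l,c_r\}$ and all $y_0,\delta>0$,*
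$$q(x,t)=c+\frac{U(y)}{2c\,\tau^2}+O(t^{-1+\delta})\qquad(t\to\infty),$$
*uniformly for $|y|\le y_0$.*

**Corollary.** *Under (A), formula (1) holds for every $\epsilon\in(\frac12,\frac23)$ once the two bracketed terms in (2) are deleted. Here $v(s)=\frac12(U(-s)-s)$ satisfies (3), and $r(c_r)=i\sigma$, so that $b=-\sigma/4$. With the bracketed terms, (1) is false at both edges.*

**What is new.** Besides the correction, the contribution is the proof. The argument of [1] uses $g$-functions, analytic approximation of $r$, outer and local parametrices, conformal maps on shrinking discs, and $L^2$ theory of singular integral operators. None of these is needed here. We also allow discrete spectrum.

The tools are Miura's map [7], a Szegő function, and nonanalytic extension of scattering data in the manner of McLaughlin, Miller and Dieng [8, 9]. The use of self-similar Painlevé solutions in KdV asymptotics goes back to [11, 16]. We quote only elementary Volterra estimates and classical facts about Airy and Painlevé II functions.

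Throughout, $\gamma\in(\frac12,\frac23)$ is fixed, $[f,g]$ denotes the Wronskian $fg'-f'g$, and
$$(R_0,\mu)=(-i,\tfrac12)\ \text{ if }c=c_l,\qquad (R_0,\mu)=(\sigma,0)\ \text{ if }c=c_r .$$

## 2. The Jost solutions

### Standard facts

Write the mKdV Lax pair as
$$\begin{aligned}f_x&=qf+g,& f_t&=(2q^3-q_{xx}+4\lambda q)f+(4\lambda+2q^2+2q_x)g,\\ g_x&=-\lambda f-qg,\quad& g_t&=-\lambda(4\lambda+2q^2-2q_x)f-(2q^3-q_{xx}+4\lambda q)g.\end{aligned}\tag{4}$$
A solution $(f_1,f_2)$ of the pair in [1] corresponds to $f=f_1+f_2$, $g=-ik(f_1-f_2)$, $\lambda=k^2$. The $x$-equations say that $-f_{xx}+uf=\lambda f$, where $u=q^2+q_x$.

The system (4) is traceless, with coefficients that are real polynomials in $\lambda$. So Wronskians do not depend on $(x,t)$. Holomorphy, continuity and reality in $\lambda$ propagate from one point $(x,t)$ to all others.

For $\operatorname{Im}\lambda\ge0$ take $k=\sqrt\lambda$ and $k_j=\sqrt{\lambda-c_j^2}$ ($j=l,r$) in the closed first quadrant. Let $\psi,\phi$ be the solutions $f$ of (4) whose initial values are the Jost solutions $e^{ik_rx}p_r$ and $e^{-ik_lx}p_l$. Here
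$$p_r(x)=1+\int_x^\infty\frac{e^{2ik_r(x'-x)}-1}{2ik_r}\,(u_0(x')-c_r^2)\,p_r(x')\,dx',$$
and $p_l$ solves the analogous equation from $-\infty$.

The kernel and its first two $k_r$-derivatives are $O\big((1+x'-x)^3/(1+|k_r|)\big)$. Volterra iteration (cf. [10]) therefore gives, for fixed $x$:

- $(k_j+i)(p_j-1)$ and $\partial_xp_j$ are holomorphic in $\operatorname{Im}k_j>0$. They and their first two $k_j$-derivatives are bounded and continuous in $\operatorname{Im}k_j\ge0$.
- $p_j$ is real for imaginary $k_j$.

Moreover $p_l\to1$ as $x\to-\infty$, uniformly in $k_l$. Fix $x_0$ with $|p_l(x_0)|\ge\frac12$ for all $k_l$.

The normalization we use is the following. For fixed $(x,t)$, with $\vartheta=kx+4k^3t$,
$$\psi\sim e^{i\vartheta},\quad\psi_x\sim ike^{i\vartheta},\quad\phi\sim e^{-i\vartheta},\quad\phi_x/\phi=-ik+o(1)\qquad(\lambda\to\infty,\ \operatorname{Im}\lambda\ge0).\tag{N}$$
No uniformity in $(x,t)$ is required.

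This only restates how $q$ is characterized in [1, §2.2]. The columns of their matrix $Me^{-i\vartheta\sigma_3}$ correspond to $\phi$ and $\psi$, up to factors tending to $1$. So $M=I+O(1/k)$ gives the first three relations. Their formulas $q=2i\lim kM_{12}$ and $M_{21}(k)=M_{12}(-k)$ give
$$\frac{\phi_x}{\phi}=q-ik\,\frac{M_{11}-M_{21}}{M_{11}+M_{21}}=-ik+o(1).$$
Equivalently, (N) is the leading term of the Volterra series at time $t$. For an independent existence theory of step-like solutions see [14].

At $\lambda=0$, $\phi(x,0)$ is a multiple of $\exp\int_0^xq_0$, so $g=0$ at $t=0$. By (4), $g=0$ for all $t$. Hence
$$\phi_x=q\phi\qquad\text{at }\lambda=0.\tag{5}$$

Put $W=[\psi,\phi]$, and $\widetilde W=[\bar\psi,\phi]$ for $\lambda>c_r^2$. For such $\lambda$ we have $[\bar\psi,\psi]=2ik_r$ and $[\bar\phi,\phi]=-2i\operatorname{Re}k_l$. Therefore
$$2ik_r\phi=\widetilde W\psi-W\bar\psi,\qquad|W|^2-|\widetilde W|^2=4k_r\operatorname{Re}k_l.\tag{6}$$
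We need three properties of $W$.

**(a)** $W=-2ik_l+O(1)$ at infinity. On $\lambda\ge c_l^2$, the functions $W+2ik_l$ and $\widetilde W$ are bounded together with two $k_l$-derivatives. This follows by evaluating the Wronskians at $x=t=0$.

**(b)** On $(c_r^2,c_l^2]$, $\phi$ is real, so $\widetilde W=\overline W$. Near $k_r=0$,
$$W=W_0+iW_1k_r+O(k_r^2),\qquad W_0,W_1\in\mathbb R.$$
The two coefficients cannot both vanish, since (6) would then give $\phi\equiv0$ at $\lambda=c_r^2$. Also $W_0=0$ exactly when $\sigma=1$. Hence $|W|\gtrsim|k_r|$ near $0$, and $-\widetilde W/W$ is $C^1$ in $k_r\ge0$ near $0$, with value $\sigma$ at $0$.

**(c)** $W\ne0$ for nonreal $\lambda$, by self-adjointness, and for $\lambda>c_r^2$, by (6). By (a) and (b), $W$ has finitely many zeros $c_r^2-\kappa_n^2$ below $c_r^2$, with $\kappa_n>0$.

### Normalization at an edge

Write $k_c=\sqrt{\lambda-c^2}$.

**Lemma 1.** *There are functions $D,R,\omega$ of $\lambda$ alone such that $\phi_*=D\phi$ and $\psi_*=\psi/(DW)$ have the following properties.*

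1. *$D$ is holomorphic in $\operatorname{Im}\lambda>0$, continuous and zero-free up to $\mathbb R\setminus\{c^2\}$, and real for $\lambda<c^2$. At infinity $D\sim(-2ik_c)^{-1/2}$. At $c^2$, both $D$ and $1/(DW)$ are $O(|k_c|^{-1/2})$.*
2. *For $\lambda>c^2$ we have $\phi_*=i\bar\psi_*+R\psi_*$. The function $R$ is continuous, $R(c^2+)=R_0$, $R(\infty)=0$, and*
$$|R'(\lambda)|\lesssim|\lambda-c^2|^{-\gamma}+|\lambda-c_l^2|^{-\gamma}.$$
3. *$\omega$ is holomorphic in $\operatorname{Im}\lambda>0$. The solution $\psi_*-(\omega+i\mu)\phi_*$ extends continuously to $\lambda<c^2$ and is real there. Outside any fixed neighbourhood of the zeros of $W$ in $(-\infty,c^2)$,*
$$|\omega|\lesssim|\lambda-c^2|^{1-\gamma}e^{C|k_c|}.$$

*Proof.* We choose $D$ so that $|DW|^2=2k_r$ for $\lambda>c^2$. Then (6) gives the identity in part 2, with
$$R=-i\,\frac{D}{\overline D}\,\frac{\widetilde W}{\overline W}.$$

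*Right edge.* Take
$$D=(-2ik_r)^{1/2}\frac BW,\qquad B=\prod_n\frac{k_r-i\kappa_n}{k_r+i\kappa_n},$$
with zeros repeated according to multiplicity. Then $R=-B^2\widetilde W/W$. By (a)–(c), $|R'|\lesssim|k_r|^{-1}+|k_l|^{-1}$ on bounded sets, and $R'=O(1/\lambda)$ at infinity. The remaining claims of parts 1 and 2 are also immediate from (a)–(c).

*Left edge.* For real $\varsigma$ put
$$h(\varsigma)=\frac12\log\frac{4k_r\sqrt{1+\varsigma^2}}{|W|^2}\bigg|_{\lambda=c_l^2+\varsigma^2},\qquad H(k_l)=\frac1{\pi i}\int_{\mathbb R}\frac{h(\varsigma)\,d\varsigma}{\varsigma-k_l},$$
and take $D=(2-2ik_l)^{-1/2}e^{H}$. The function $h$ is even and continuous. By (a) and (c), $h,h',h''$ are $O(1/(1+|\varsigma|))$ for $\varsigma\neq0$. Also $H'$ is the same Cauchy integral of $h'$. It follows that
$$|H|+|H'|\lesssim\frac{1+|\log|k_l||}{1+|k_l|}\lesssim|k_l|^{1-2\gamma}.\tag{7}$$
To see this, consider the set $|\varsigma-k_l|<\frac12\min(|k_l|,1)$. It is empty, or an interval centred at $\operatorname{Re}k_l$ that omits $0$. On it, subtract the value of the numerator at the centre, and note that $|\int d\varsigma/(\varsigma-k_l)|\le\pi$. Off it, take absolute values.

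Thus $H$ is continuous up to the real axis, where $\operatorname{Re}H=h$. It is real on the imaginary axis, and $H(k_l)-H(0)=O(|k_l|^{2-2\gamma})$. This gives part 1 and $|DW|^2=2k_r$. By (b), $R(c_l^2)=-i$. By (a) and (7), $R(\infty)=0$ and $|dR/dk_l|\lesssim k_l^{1-2\gamma}$. This gives part 2.

*Part 3.* Let $\Omega=\psi_*(x_0,0)/\phi_*(x_0,0)$. It is $O(e^{C|k_c|})$ at infinity. Since $[\psi_*,\phi_*]=1$, the solution $\psi_*-\Omega\phi_*$ has value $0$ and $x$-derivative $-1/\phi_*(x_0,0)$ at $(x_0,0)$. So it is continuous up to $\lambda<c^2$ and real there.

It therefore suffices to take $\omega=\Omega-\Omega_0$, where $\operatorname{Im}\Omega_0=\mu$ for $\lambda<c^2$ and $\Omega-\Omega_0=O(|k_c|^{2-2\gamma})$ at the edge.

At the left edge take the constant $\Omega_0=\Omega(c_l^2)$. Part 2 gives $\phi_*=2\operatorname{Im}\psi_*$ at $\lambda=c_l^2$, so $\operatorname{Im}\Omega_0=\frac12$.

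At the right edge, $-ik_r\Omega=W\psi(x_0,0)/(2B^2\phi(x_0,0))$ is $C^2$ near $k_r=0$ and real for imaginary $k_r$. Hence $\Omega=\beta_0/(-ik_r)+\beta_1+O(k_r)$ with $\beta_0,\beta_1$ real. Take $\Omega_0=\beta_0/(-ik_r)+\beta_1$. ∎

## 3. The two models

Let $\zeta=\rho e^{i\alpha}$ with $0\le\alpha\le\pi$, and put
$$z=\sqrt\zeta,\qquad\theta=yz+\tfrac23z^3,\qquad e_\pm=(-2iz)^{-1/2}e^{\pm i\theta}\binom1{\pm iz}.$$
For vectors, $F\sim e_\pm$ means that both componentwise ratios tend to $1$ as $\zeta\to\infty$.

We exhibit solutions $\hat\psi,\hat\phi$ of $-f_{yy}+Uf=\zeta f$, holomorphic in $\zeta\ne0$ in the closed upper half-plane. The vectors $\hat\Psi=(\hat\psi,\hat\psi_y)^T$ and $\hat\Phi=(\hat\phi,\hat\phi_y)^T$ will satisfy the following, locally uniformly in $y$.

**(M1)** $\det(\hat\Psi,\hat\Phi)=1$. For $\zeta>0$, $\hat\Phi=i\overline{\hat\Psi}+R_0\hat\Psi$. For $\zeta<0$, both $\hat\Phi$ and $\hat\Psi-i\mu\hat\Phi$ are real.

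**(M2)** $\hat\Psi\sim e_+$ for all $\alpha$. Also $\hat\Phi-R_0\hat\Psi\sim e_-$ for $\alpha\le\pi/3$, and $\hat\Phi\sim e_-$ for $\alpha\ge\pi/3$.

**(M3)** Near $\zeta=0$, either both vectors are bounded, or both have the form $O(|z|^{-1/2})\,V_0+O(|z|^{1/2})$ with one real vector $V_0=V_0(y)$.

**Left edge.** Take
$$\hat\phi=\sqrt{2\pi}\,\mathrm{Ai}(-y-\zeta),\qquad\hat\psi=\sqrt{\pi/2}\,(\mathrm{Bi}+i\,\mathrm{Ai})(-y-\zeta).$$
Then (M1) and (M3) are immediate. Property (M2) is the usual Airy asymptotics, because
$$\hat\psi=\sqrt{2\pi}\,e^{i\pi/6}\mathrm{Ai}\big(e^{-i\pi/3}(\zeta+y)\big),\qquad\hat\phi+i\hat\psi=\sqrt{2\pi}\,e^{i\pi/3}\mathrm{Ai}\big(e^{i\pi/3}(\zeta+y)\big).$$

**Right edge.** We use the classical $\Psi$-function of the Hastings–McLeod solution; see [12, §4], [13, §2] and [15]. For real $X$ there is a matrix $N(\varkappa,X)$, entire in $\varkappa$, with $\det N=1$ and
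$$N_X=\begin{pmatrix}-i\varkappa&Q\\Q&i\varkappa\end{pmatrix}N,\qquad N(\varkappa)=\sigma_1N(-\varkappa)\sigma_1=\overline{N(-\bar\varkappa)}.$$
Here $\sigma_1,\sigma_3$ are Pauli matrices. With $\Theta=X\varkappa+\frac43\varkappa^3$, as $\varkappa\to\infty$ and locally uniformly in $X$,
$$Ne^{i\Theta\sigma_3}\to I\quad(|\arg\varkappa|\le\tfrac\pi6),\qquad N\begin{pmatrix}1&0\\1&1\end{pmatrix}e^{i\Theta\sigma_3}\to I\quad(\tfrac\pi6\le\arg\varkappa\le\tfrac{5\pi}6).$$

Put $p(z)=(N_{22}+\sigma N_{12})(2^{-1/3}z,2^{1/3}y)$. Then
$$p_y=2^{1/3}\sigma Qp+iz(N_{22}-\sigma N_{12}),\qquad -p_{yy}+Up=z^2p.$$
Also $p(-z)=N_{11}+\sigma N_{21}$, $\ \overline{p(z)}=p(-\bar z)$, and $[p(z),p(-z)]=-2iz$. Take
$$\hat\psi=(-2iz)^{-1/2}p(z),\qquad\hat\phi=(-2iz)^{-1/2}\big(p(-z)+\sigma p(z)\big).$$
The identities above give (M1), and the limits give (M2). Property (M3) holds with $V_0=(p,p_y)^T|_{z=0}$.

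**The model logarithmic derivative.** In both cases let $\hat m=\hat\phi_y/\hat\phi$ at $\zeta=-\kappa^2$. Then
$$\hat m=\kappa+\frac{U(y)}{2\kappa}+O(\kappa^{-2})\qquad(\kappa\to+\infty).\tag{8}$$
Indeed, $\hat m_y+\hat m^2=\kappa^2+U$, and $\hat m\sim\kappa$ by (M2). So $d=\hat m-\kappa-U/2\kappa$ satisfies $d=O(\kappa)$ and $d_y+(2+o(1))\kappa d=O(1/\kappa)$. Integrating from $y-1$ to $y$ gives (8).

## 4. Proof of the Theorem

Fix $(x,t)$ with $|y|\le y_0$ and $\tau\ge1$. Constants in $\lesssim$ do not depend on $(x,t)$. Set
$$\zeta=\tau^2(\lambda-c^2),\qquad\Psi=\tau^{-1/2}\binom{\psi_*}{\tau\,\partial_x\psi_*},\qquad\Phi=\tau^{-1/2}\binom{\phi_*}{\tau\,\partial_x\phi_*}.$$
We have $\theta=\vartheta+o(1)$ as $\lambda\to\infty$. So (N) and Lemma 1 give $\Psi\sim e_+$ and $\Phi\sim e_-$. Both vectors are $O(|z|^{-1/2})$ at $0$. These facts are used only for fixed $(x,t)$.

Regard $R$ and $\omega$ as functions of $\zeta$, and put
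$$\eta=\tau^{2\gamma-2},\qquad n(\rho)=\rho^{-\gamma}+|\rho-\tau^2(c_l^2-c^2)|^{-\gamma}.$$
Note that $\int_0^an\lesssim a^{1-\gamma}$. Lemma 1 therefore gives
$$|R'(\rho)|+\frac{|R(\rho)-R_0|}\rho\lesssim\eta\,n(\rho),\qquad\frac{|\omega|}\rho\lesssim\eta\,n(\rho)\,e^{C\sqrt\rho}\quad(\alpha\le\tfrac{5\pi}6).\tag{9}$$

### Step 1. The comparison matrix

Choose smooth cutoffs $\chi_1(\alpha)$ and $\chi_2(\alpha)$ such that:

- $\chi_1=1$ near $\alpha=0$, and $\chi_1=0$ for $\alpha\ge\pi/3$;
- $\chi_2=0$ for $\alpha\le3\pi/4$, and $\chi_2=1$ for $\alpha\ge5\pi/6$.

Define a $2\times2$ matrix $E(\zeta)$ by
$$E\hat\Psi=\Psi-\chi_2\,\omega\,\Phi,\qquad E\hat\Phi=\Phi-\chi_1\,(R(\rho)-R_0)\,\Psi.\tag{10}$$

By Lemma 1 and (M1), $E$ is continuous up to $\mathbb R\setminus\{0\}$ and real there. Indeed, for $\zeta>0$ it maps $\hat\Psi,\overline{\hat\Psi}$ to $\Psi,\overline\Psi$. For $\zeta<0$ it maps the real basis $\hat\Phi,\ \hat\Psi-i\mu\hat\Phi$ to the real vectors $\Phi,\ \Psi-(\omega+i\mu)\Phi$. So $E(\bar\zeta)=\overline{E(\zeta)}$ extends $E$ continuously to $\mathbb C\setminus\{0\}$. At the origin, $E=O(|\zeta|^{-1/2})$.

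At infinity, $E$ maps a basis asymptotic to $(e_+,e_-)$ to another such basis. For $\alpha\ge\pi/3$, use $\hat\Psi,\hat\Phi$ and the fact that $\chi_2\omega e^{-2i\theta}\to0$. For $\alpha\le\pi/3$, use $\hat\Psi,\ \hat\Phi-R_0\hat\Psi$ and the fact that $(\chi_1R+(1-\chi_1)R_0)e^{2i\theta}\to0$. Therefore
$$E=\begin{pmatrix}1+o(1)&o(1/z)\\o(z)&1+o(1)\end{pmatrix}\qquad(\zeta\to\infty).\tag{11}$$

Define
$$(F,\hat F,\pi\nu)=\begin{cases}\big(\Psi,\ \hat\Psi,\ -\bar\partial[\chi_1(R-R_0)]\big),&0\le\alpha\le\pi/3,\\ \big(\Phi,\ \hat\Phi,\ \omega\,\bar\partial\chi_2\big),&3\pi/4\le\alpha\le\pi.\end{cases}$$
Extend these functions by conjugation to the reflected sectors. Let $S$ be the union of all these sectors, and put $\nu=0$ off $S$. From (10) and $\det(\hat\Psi,\hat\Phi)=1$,
$$E\hat F=F\ \text{ on }S,\qquad(\bar\partial E)V=\pi\nu\,\det(\hat F,V)\,F\quad(V\in\mathbb C^2).\tag{12}$$

### Step 2. Bounds

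Put $\langle z\rangle=1+|z|$ and
$$w=\rho^{-1/4}e^{-|\alpha|\rho^{3/2}/20},\qquad\|F\|=\sup_S\frac{|F_1|+|F_2|/\langle z\rangle}{w}.$$
We have $|e^{i\theta}|\lesssim e^{-\alpha\rho^{3/2}/20}$ for $0\le\alpha\le\pi/3$. The same bound holds for $|e^{-i\theta}|$ when $3\pi/4\le\alpha\le\pi$. Hence $\|\hat F\|\lesssim1$, and $\|F\|$ is finite. Moreover,
$$|\det(\hat F(\zeta'),\hat F(\zeta))|\lesssim(|z|+|z'|)\,w(\zeta)w(\zeta').\tag{13}$$
This follows from (M3) if $|z|,|z'|\le1$, and from $\|\hat F\|\lesssim1$ otherwise.

Let $dA$ denote area measure, and set
$$d\mathfrak m=w^2|\nu|\,dA,\qquad K(\zeta,\zeta')=\frac{|z|+|z'|}{|\zeta-\zeta'|}.$$

**Lemma 2.** *Uniformly in $\zeta$,*
$$\int\langle z'\rangle\,d\mathfrak m(\zeta')\lesssim\eta,\qquad\int K\,d\mathfrak m(\zeta')\lesssim\eta,\qquad\int\langle z'\rangle K\,d\mathfrak m(\zeta')\lesssim\eta\langle z\rangle.$$

*Proof.* By symmetry we may take both $\zeta=ae^{i\beta}$ and $\zeta'=\rho e^{i\alpha}$ in the upper half-plane. By (9),
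$$d\mathfrak m\lesssim\eta\,n(\rho)\,\rho^{1/2}e^{-\alpha\rho^{3/2}/20}\,d\rho\,d\alpha .$$
Since $\gamma>\frac12$, summing over dyadic intervals gives
$$J:=\int_0^\infty n(\rho)(1+\rho)^{-1/2}d\rho\lesssim1.$$
Integration in $\alpha$ bounds the first integral by a constant times $\eta J$.

For the second integral use
$$|\zeta-\zeta'|\gtrsim|\rho-a|^{1/3}\big((\rho+a)|\alpha-\beta|\big)^{2/3},\qquad\int_0^\pi\frac{e^{-\alpha\rho^{3/2}/20}}{|\alpha-\beta|^{2/3}}\,d\alpha\lesssim(1+\rho)^{-1/2}.$$
These give
$$\int K\,d\mathfrak m\lesssim\eta\int_0^\infty\Big(\frac\rho{|\rho-a|}\Big)^{1/3}\frac{n(\rho)\,d\rho}{(1+\rho)^{1/2}}.$$
In the last integral, the set $|\rho-a|\ge\rho/2$ contributes $\lesssim J$. On the remaining set $2a/3<\rho<2a$. Since $\gamma+\frac13<1$, it contributes $\lesssim a^{1-\gamma}(1+a)^{-1/2}\lesssim1$.

The third bound follows from the first two, because $\langle z'\rangle K\le\langle z\rangle K+1$. ∎

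### Step 3. The integral equation

By (12), $|\bar\partial E|\,dA\lesssim\|F\|\langle z\rangle^2d\mathfrak m$, so $\bar\partial E$ is locally integrable. Formula (12) holds in the sense of distributions on all of $\mathbb C$, since $E$ is continuous across the real axis and is $O(|\zeta|^{-1/2})$ at $0$. Let
$$\mathcal C(\zeta)=\frac1\pi\int\frac{\bar\partial E(\zeta')}{\zeta-\zeta'}\,dA(\zeta').$$
For $|z|\ge1$ we have $\langle z'\rangle\le|z|+|z'|$, so Lemma 2 gives $\mathcal C=O(|z|)$. By (11), the entire function $E-\mathcal C$ is $O(|\zeta|^{1/2})$. Hence it is a constant matrix $L$.

On the support of $\nu$ we have $|\arg\zeta'|\le5\pi/6$, so
$$|\kappa^2+\zeta'|\gtrsim(\kappa+|z'|)^2\qquad(\kappa>0).\tag{14}$$
By Lemma 2, $\mathcal C(-\kappa^2)\to0$ as $\kappa\to\infty$. Then (11) shows that $L=\begin{pmatrix}1&0\\\ell&1\end{pmatrix}$ for some number $\ell$.

Applying $E=L+\mathcal C$ to $\hat F$ gives
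$$F(\zeta)=L\hat F(\zeta)+\int\frac{\det(\hat F(\zeta'),\hat F(\zeta))}{\zeta-\zeta'}\,F(\zeta')\,\nu(\zeta')\,dA(\zeta').\tag{15}$$
This holds almost everywhere on $S$, and everywhere on the negative axis. By (13) and Lemma 2,
$$\|F\|\lesssim1+|\ell|+\eta\|F\|.\tag{16}$$

### Step 4. Evaluation on the negative axis

Take $\zeta=-\kappa^2$, with $\kappa$ larger than a fixed constant. There $F=\Phi$ and $\hat F=\hat\phi\,(1,\hat m)^T$. By (8), (14) and Lemma 2, the first component of (15) gives
$$|\Phi_1/\hat\phi-1|\lesssim\eta\|F\|/\kappa.\tag{17}$$
The second component minus $\hat m$ times the first gives
$$\frac{\Phi_2-\hat m\Phi_1}{\hat\phi}=\ell+\int\frac{(\hat m\hat F_1-\hat F_2)(\hat mF_1-F_2)}{\kappa^2+\zeta'}\,\nu\,dA,$$
where $F,\hat F,\nu$ under the integral are evaluated at $\zeta'$.

Since $\hat m^2=\kappa^2+O(1)$, the numerator differs from $(\kappa^2+\zeta')\hat F_1F_1$ by at most a constant times $\|F\|\,w^2\langle z'\rangle(\kappa+|z'|)$. By (14) and Lemma 2,
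$$\left|\frac{\Phi_2-\hat m\Phi_1}{\hat\phi}-\ell-\int\hat F_1F_1\,\nu\,dA\right|\lesssim\frac{\eta\|F\|}\kappa.\tag{18}$$

Now let $\kappa\to\infty$ with $(x,t)$ fixed. By (N), $\Phi_2/\Phi_1=\kappa+o(1)$. Together with (8) and (17), this shows that the fraction on the left of (18) tends to $0$. Hence
$$\ell=-\int\hat F_1F_1\,\nu\,dA,\qquad|\ell|\lesssim\eta\|F\|.$$
Since $\|F\|$ is finite and $\eta\to0$ as $t\to\infty$, (16) yields $\|F\|\lesssim1$ for large $t$. Then (17) and (18) give
$$|\Phi_2/\Phi_1-\hat m|\lesssim\eta/\kappa .$$

Finally take $\kappa=c\tau$, which corresponds to $\lambda=0$. There $\Phi_2/\Phi_1=\tau q$ by (5). Using (8),
$$q=c+\frac{U(y)}{2c\tau^2}+O(\tau^{2\gamma-4}).$$
The error is $O(t^{-1+(2\gamma-1)/3})$, and $\gamma$ may be taken arbitrarily close to $\frac12$. ∎

## 5. Proof of the Corollary

**The hypothesis.** Assume (A), and let $f=q_0-c_r$. On an interval $I$ of length $h\le1$, comparison with the cubic Taylor polynomial gives
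$$\|f'\|_{L^1(I)}\lesssim h^{-1}\|f\|_{L^1(I)}+h^4.$$
Cutting $[j,j+1]$ into $j^2$ equal pieces gives
$$\|f'\|_{L^1[j,j+1]}\lesssim j^2\|f\|_{L^1[j,j+1]}+j^{-6}.$$
This is summable against $j^3$. The negative half-line is treated in the same way, so the Theorem applies.

**The variables.** Since $c^2+2\xi=y/\tau^2$,
$$(At)^{2/3}=2c\tau^2\big(1+O(\tau^{-2})\big),\qquad s=-y+O(\tau^{-2}).$$
The Theorem with $\delta=\frac43-2\epsilon$ therefore gives (1) with $\mathcal F(s)=U(-s)$. This equals $s$ at the left edge and $s+2v(s)$ at the right edge.

**Painlevé XXXIV.** Put $P=Q^2+\sigma Q'+X/2$. Then $P'=2\sigma QP+\frac12$, and differentiating again gives
$$P''=2P^2-XP+\frac{P'^2-1/4}{2P}.$$
Since $v(s)=2^{-1/3}P(-2^{1/3}s)$, the equation in (3) holds with $4b^2=\frac14$.

At $+\infty$, $Q$ and $Q'$ decay exponentially. At $-\infty$, $Q=\sqrt{-X/2}\,(1+O(|X|^{-3}))$, and this expansion may be differentiated [11, 15]. These facts give the asymptotics in (3) with $b=-\sigma/4$.

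**The reflection coefficient.** For $k>c_r$, the two columns of the right Jost matrix of [1] have component sums $d\,\bar\psi$ and $\bar d\,\psi$, where
$$2d=(1-i)\chi+(1+i)\chi^{-1},\qquad\chi=\Big(\frac{k-c_r}{k+c_r}\Big)^{1/4}.$$
By the definition of $r$, $\phi$ is proportional to $d\bar\psi+r\bar d\psi$. Comparison with (6) gives $r=-(d/\bar d)\,\widetilde W/W$. As $k\downarrow c_r$ we have $d/\bar d\to i$, so $r(c_r)=i\sigma$ by (b). Thus $-\arg r(c_r)/2\pi=-\sigma/4$, as required.

**Failure of the printed formulas.** The error in (1) is $o(t^{-2/3})$. So if (1) held with $\mathcal F$ as in (2), then $\mathcal F(s)=U(-s)$ on an interval. By analytic continuation, this identity would hold for all $s$.

At the left edge it would force $s^2\mathrm{Ai}'(s)\equiv0$, which is false.

At the right edge, $U(-s)-s\to0$ as $s\to+\infty$. But for any functions with the asymptotics stated in [1],
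$$v(s)\to0,\qquad a(s)\sim s^2/4,\qquad\mathsf q(-2^{1/3}s)\to+\infty.$$
So (2) gives $\mathcal F(s)-s\to+\infty$, a contradiction. ∎

*Remark.* There are two independent checks of the correction. First, our left-edge formula reads $q=\sqrt{-x/6t}+O(t^{-1+\delta})$, which continues the interior asymptotics of [2]. Second, the coefficient $M_1^{P_{34}}$ in the appendix of [1] must be traceless, since the model has determinant one. The diagonal entries printed there for $b=0$ do not sum to zero, and the term $s^2\mathrm{Ai}'/\mathrm{Ai}$ enters through one of them.
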